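\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\col}{col}

\begin{document}

\title{A short proof for transversal Hamilton cycles in hypergraph systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_1,\ldots,H_n$ be $k$-graphs on a common set of $n$ vertices, where
$k\ge3$ and $n$ is large. Cheng, Han, Wang, Wang and Yang proved that if
$\delta_{k-1}(H_i)\ge(1/2+\gamma)n$ for all $i$, then one can pick an edge from
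each $H_i$ so as to form a tight Hamilton cycle. We give a short elementary
proof, which shows that $\delta_{k-1}(H_i)\ge n/2+n^{9/10}$ is already enough.
The only result we quote is Hoeffding's inequality. In particular, we use no
regularity lemma and no matching theorem, and the theorem of R\"odl,
Ruci\'nski and Szemer\'edi for a single $k$-graph is proved along the way.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Dirac-type problems}
By Dirac's theorem \cite{Dirac}, minimum degree $n/2$ forces a Hamilton cycle in
a graph on $n\ge3$ vertices. We are concerned with its analogue for $k$-uniform
hypergraphs, or \emph{$k$-graphs}. The \emph{minimum codegree} $\delta_{k-1}(H)$
of a $k$-graph $H$ is the least number of edges containing a set of $k-1$
vertices. A (tight) \emph{Hamilton cycle} arranges all the vertices around a
circle so that any $k$ consecutive ones form an edge.

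Katona and Kierstead \cite{KK} conjectured that the codegree threshold for
Hamilton cycles is about $n/2$. R\"odl, Ruci\'nski and Szemer\'edi proved the
asymptotic form of this conjecture.

\begin{theorem}[\cite{RRS06,RRS08}]\label{thm:RRS}
Fix $k\ge3$ and $\gamma>0$. For large $n$, each $n$-vertex $k$-graph $H$ with
$\delta_{k-1}(H)\ge(1/2+\gamma)n$ has a Hamilton cycle.
\end{theorem}

For large $n$, the exact threshold was found in \cite{RRS11} when $k=3$, and it
has been announced for all $k$ by Lang, Letzter, Ranganathan and
Sanhueza-Matamala (see \cite[Section~1.1]{LWZZ}).

\subsection{A transversal setting}
A \emph{$k$-graph system} is a list $\bH=\{H_c\}_{c\in[n]}$ of $k$-graphs,
repetitions allowed, on one vertex set $V$. Here $[n]=\{1,\ldots,n\}$, and we
always have $|V|=n$. The indices $c$ are called \emph{colors}.

\begin{definition}
A $k$-graph with vertices in $V$ is \emph{transversal} for $\bH$ if its edges
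are given pairwise distinct colors so that an edge of color $c$ lies in $H_c$.
\end{definition}

Joos and Kim \cite{JK} extended Dirac's theorem to graph systems. Cheng, Han,
Wang, Wang and Yang did the same for Theorem~\ref{thm:RRS}.

\begin{theorem}[\cite{CHWWY}]\label{thm:CHWWY}
Fix $k\ge3$ and $\gamma>0$. For large $n$, each $k$-graph system
$\{H_c\}_{c\in[n]}$ with $\delta_{k-1}(H_c)\ge(1/2+\gamma)n$ for all $c$ has a
transversal Hamilton cycle.
\end{theorem}

The proof in \cite{CHWWY} uses a random family of absorbers of two kinds, the
cascades of \cite{RRS08}, the weak hypergraph regularity lemma and a theorem on
transversal perfect matchings. Gupta, Hamann, M\"uyesser, Parczyk and Sgueglia
\cite{GHMPS}, building on \cite{MMP}, gave a second proof as an application of a
general transference theorem. That proof takes Theorem~\ref{thm:RRS} and the
uncolored absorbing and connecting lemmas as input. For single hypergraphs, Lang
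and Sanhueza-Matamala \cite{LS} have developed a general theory in which blow-up
covers replace the regularity lemma.

Our aim is to prove Theorem~\ref{thm:CHWWY} from first principles, with none of
this machinery. The argument gives a polynomial error term at no extra cost.

\begin{theorem}\label{thm:main}
Fix $k\ge3$. For large $n$, each $k$-graph system $\{H_c\}_{c\in[n]}$ with
$\delta_{k-1}(H_c)\ge n/2+n^{9/10}$ for all $c$ has a transversal Hamilton cycle.
\end{theorem}

Since $n^{9/10}\le\gamma n$ for large $n$, this implies Theorem~\ref{thm:CHWWY}.
Taking all the $H_c$ equal gives Theorem~\ref{thm:RRS}.

\section{Notation and Proof Strategy}

\subsection{Notation}
From now on $k\ge3$ is fixed, $n$ is large in terms of $k$, and $\bH$ is a
system as in Theorem~\ref{thm:main}. Constants in $O(\cdot)$ depend only on $k$,
and logarithms are natural. Put
\[
\eps=\tfrac14n^{-1/10},\qquad
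m=\lceil k\eps^{-2}\log n\rceil,\qquad
L=\lceil\eps^{-2}\log^3n\rceil,\qquad
\ell=(k-1)\lceil k/\eps\rceil .
\]

A \emph{path} with \emph{color pattern} $(c_1,c_2,\ldots)$ is a sequence
$v_1\cdots v_s$ of distinct vertices whose $i$th edge
$\{v_i,\ldots,v_{i+k-1}\}$ lies in $H_{c_i}$ for $1\le i\le s-k+1$. We allow
$1\le s<k$, in which case there are no edges. Cycles are defined in the same
way, with indices read cyclically. The \emph{ends} of a path on at least $k-1$
vertices are the tuples of its first and its last $k-1$ vertices, both in the
order of the path. We write $\col(P)$ for the set of colors on $P$. A
\emph{transversal family of paths} consists of vertex-disjoint paths on which,
taken together, no color appears twice.

For a color $c$ and a $(k-1)$-set $S\subseteq V$, let
$N_c(S)=\{v\in V:S\cup\{v\}\in E(H_c)\}$.

\begin{definition}
A nonempty set $X\subseteq V$ is \emph{$\alpha$-good} if
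$|N_c(S)\cap X|\ge(1/2+\alpha)|X|$ for all colors $c$ and all $(k-1)$-sets
$S\subseteq V$.
\end{definition}

Thus $V$ is $4\eps$-good. Deleting at most $\eps|X|$ vertices from an
$(\alpha+\eps)$-good set $X$ leaves an $\alpha$-good set. Further good sets come
from random sampling.

\begin{proposition}[Hoeffding {\cite[Theorem~1 and Section~6]{Hoeffding}}]
\label{prop:hoeffding}
Let $N\subseteq W$ be finite sets, let $X$ be a uniformly random $s$-subset of
$W$, and let $a>0$. Then
$\Pr\bigl(|N\cap X|/s\le|N|/|W|-a\bigr)\le e^{-2a^2s}$.
\end{proposition}

\begin{lemma}[\textbf{Partition Lemma}]\label{lem:partition}
Let $W$ be $3\eps$-good, and let $n_1,\ldots,n_t$ be positive integers with sum
$|W|$. Then $W$ has a partition into parts of sizes $n_1,\ldots,n_t$ in which
every part of size at least $m$ is $2\eps$-good.
\end{lemma}

\begin{proof}
Take a uniformly random partition with these sizes. By
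Proposition~\ref{prop:hoeffding}, a given part of size at least $m$ violates the
required inequality for a given pair $(c,S)$ with probability at most
$e^{-2\eps^2m}\le n^{-2k}$. There are at most $n$ parts and $n^k$ pairs, and
$n^{k+1}n^{-2k}<1$.
\end{proof}

\subsection{Proof strategy}
We keep the scheme of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS06,RRS08}: set
aside a reservoir $R$ and an absorbing path, cover the rest by paths, connect
them through $R$, and absorb what is left. The savings come from the form of the
three lemmas and from their proofs.

Our path cover misses no vertex and has few paths. So only vertices of $R$ ever
need to be absorbed, and $R$ can be much smaller than $\sqrt n$. This leaves room
to give each pair of a reserved vertex and a reserved color its own absorber,
and the absorbing path can be written down greedily.

\begin{lemma}[\textbf{Absorbing Lemma}]\label{lem:absorb}
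Let $R\subseteq V$ and $C\subseteq[n]$ both have size $r\ge1$, where
$4kr^2\le\eps n$. There is a transversal path $A$ on $(k-1)(2r^2+1)$ vertices,
with no vertex in $R$ and no color in $C$, that has the following property.
Whenever $R'\subseteq R$ and $C'\subseteq C$ have equal size, some transversal
path with the same ends as $A$ has vertex set $V(A)\cup R'$ and color set
$\col(A)\cup C'$.
\end{lemma}

A connecting path will take its $i$th vertex from the $i$th of $\ell$ disjoint
sets, so it cannot repeat a vertex. A single inequality then shows that almost
all tuples can be reached. It replaces the cascades and their refinements in
\cite{RRS08,CHWWY}.

\begin{lemma}[\textbf{Connecting Lemma}]\label{lem:connect}
Let $\bu$ and $\bv$ be sequences of $k-1$ and of $h\le k-1$ distinct vertices,
respectively, and let $R_1,\ldots,R_\ell$ be $\eps$-good sets. Suppose that
$\bu,\bv,R_1,\ldots,R_\ell$ are pairwise disjoint. Then for any colors
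$c_1,\ldots,c_{\ell+h}$ there are vertices $w_i\in R_i$ such that
$\bu w_1\cdots w_\ell\bv$ is a path with color pattern $(c_1,\ldots,c_{\ell+h})$.
\end{lemma}

The path cover is found by one greedy pass through a random partition. This
replaces the regularity lemma and the matching theorem.

\begin{lemma}[\textbf{Path Cover Lemma}]\label{lem:cover}
Let $W$ be $3\eps$-good and let $D$ be a set of at least $|W|$ colors. Then there
is a transversal family of fewer than $L$ paths, with colors in $D$, whose vertex
sets partition $W$.
\end{lemma}

Several ingredients are borrowed. The absorber for a vertex and a color is that
of \cite{CHWWY}, which is a colored form of the one in \cite{RRS08}. Giving each
reservoir vertex a private gadget is the reservoir method of \cite{ABKP,KO}.
Tracking the growth of the set of reachable tuples is the idea behind the
cascades of \cite{RRS06,RRS08}. Lemma~\ref{lem:long} below is the usual deletion
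argument for long paths, used in both \cite{RRS08} and \cite{CHWWY}. Finally,
pushing a leftover through ever smaller random sets is in the spirit of
iterative absorption (see \cite{BGKLMO}).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1. Reserve vertices and colors.}
Lemma~\ref{lem:partition}, applied to $V$, gives disjoint $2\eps$-good sets
$R_1,\ldots,R_\ell$, each of size $\lceil L/\eps\rceil\ge m$. Their union $R$ has
size
\[
r=O(\eps^{-4}\log^3n)=O(n^{2/5}\log^3n),
\]
so $4kr^2\le n^{9/10}/4=\eps n$. Fix any set $C$ of $r$ colors, and let $A$ be
the path given by Lemma~\ref{lem:absorb}.

\smallskip\noindent
\textbf{Step 2. Cover the rest.}
As $|R\cup V(A)|\le4kr^2\le\eps n$, the set $W=V\setminus(R\cup V(A))$ is
$3\eps$-good. The set $D=[n]\setminus(C\cup\col(A))$ has $|W|+k-1$ colors. By
Lemma~\ref{lem:cover}, we can partition $W$ into a transversal family of paths
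$P_1,\ldots,P_p$ with colors in $D$, where $p<L$.

\smallskip\noindent
\textbf{Step 3. Connect.}
Starting from $A$, attach $P_1,\ldots,P_p$ in turn and then return to the
beginning of $A$. Each of these $p+1\le L$ connections is an application of
Lemma~\ref{lem:connect} to the unused parts of $R_1,\ldots,R_\ell$. Here $\bu$
consists of the last $k-1$ vertices of the path built so far, and $\bv$ of the
first $k-1$ vertices of the next path, or of all its vertices if it has fewer. A
connection takes one vertex from each $R_i$, and $L\le\eps|R_i|$, so the unused
parts stay $\eps$-good.

For each new edge we prescribe an unused color, and we take it from $C$ only if
all other colors have been used. There are enough colors, because the final
cycle has at most $n$ edges. We obtain a transversal cycle $Q$ that contains $A$
and covers $V\setminus R$.

\smallskip\noindent
\textbf{Step 4. Absorb.}
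The cycle $Q$ uses every color outside $C$. Otherwise it would use no color of
$C$ and so have fewer than $n-r$ edges, whereas it has $|V(Q)|\ge n-r$ edges.
Hence $R'=V\setminus V(Q)$ lies in $R$, the set $C'=[n]\setminus\col(Q)$ lies in
$C$, and $|R'|=|C'|$. Replace $A$ by the path that Lemma~\ref{lem:absorb}
provides for $R'$ and $C'$. Since the ends are the same, the other edges of $Q$
are unaffected, and the result is a transversal Hamilton cycle.
\end{proof}

\section{Transversal Absorption}

Any two sets of the form $N_c(S)$ have at least $8\eps n$ vertices in common. So
when we extend a path by one vertex, we may ask that vertex to complete a second
edge as well. This lets us build the absorbers directly along a path, with no
need to connect them afterwards.

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
Begin with any $k-1$ vertices outside $R$. For each pair $(x,c)\in R\times C$ in
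turn, append a segment $y_1\cdots y_{2k-2}$ as follows. For $j=1,\ldots,2k-2$,
pick an unused color $c_j\notin C$ and then an unused vertex $y_j\notin R$ such
that
\begin{itemize}
\item $y_j$ and the $k-1$ vertices before it on the path form an edge of
$H_{c_j}$;
\item if $j=k-1$, then $\{x,y_1,\ldots,y_{k-1}\}$ is an edge of $H_c$;
\item if $j\ge k$, then $\{x,y_{j-k+2},\ldots,y_j\}$ is an edge of $H_{c_j}$.
\end{itemize}
At most two conditions apply to $y_j$, so at least $8\eps n$ vertices satisfy
them. At most $4kr^2\le\eps n$ vertices, and at most as many colors, are used or
reserved. So every choice can be made, and we get a transversal path $A$ on
$(k-1)(2r^2+1)$ vertices.

Now insert $x$ between $y_{k-1}$ and $y_k$ in the segment of $(x,c)$. By the
second condition, the edge ending at $x$ can be given color $c$. By the third,
for $k\le j\le2k-2$ the edge that now ends at $y_j$ can keep color $c_j$. No other
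edge changes. Thus the insertion adds exactly the vertex $x$ and the color $c$.
It preserves the ends of the segment, so insertions into different segments do
not interfere with each other or with the ends of $A$. Given $R'$ and $C'$, pair
them up arbitrarily and make the insertion for each pair.
\end{proof}

\section{Transversal Path Cover}

\subsection{Proof Sketch}
We split $W$ into good blocks of slowly shrinking size and cover them one at a
time. What remains of the current block is an arbitrary set, and it may span no
edge at all. We therefore cover it by paths that take every $k$th vertex from
the next block. Because $k\ge3$, this uses at most about half of the next block.
Because that block is good, every $(k-1)$-set still has many unused neighbors
in it, and this is all we need to find another long path.

\subsection{Path Embeddings}

\begin{lemma}\label{lem:long}
Let $U,B\subseteq V$ be disjoint and let $D$ be a set of colors, where
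$|U|\ge k^2$ and $|B|,|D|\ge|U|/3$. Suppose that $|N_c(S)\cap B|\ge\eps|B|$ for
all $c\in D$ and all $(k-1)$-sets $S\subseteq U$. Then there is a transversal
path $P$ in $U\cup B$, with colors in $D$, such that
\[
|V(P)\cap U|\ge2|V(P)\cap B|
\qquad\text{and}\qquad
|V(P)\cap U|\ge\frac{\eps|U|}{12k}.
\]
\end{lemma}

\begin{proof}
Let $\Omega=U^{k-1}\times B\times D$, and let $Z$ be the set of points
$(x_1,\ldots,x_k,c)\in\Omega$ for which $\{x_1,\ldots,x_k\}$ is an edge of $H_c$.
The proportion of tuples in $U^{k-1}$ with a repeated entry is at most
$\binom{k-1}{2}/|U|<1/2$, so $|Z|>\eps|\Omega|/2$.

A \emph{line} is a subset of $\Omega$ obtained by fixing all coordinates but one.
Put $\eta=\eps/(2k+2)$. While some line $\Lambda$ has
$0<|Z\cap\Lambda|\le\eta|\Lambda|$, delete the points of $\Lambda$ from $Z$. No
line is treated twice, and the lines in each of the $k+1$ directions partition
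$\Omega$. So at most $(k+1)\eta|\Omega|=\eps|\Omega|/2$ points are deleted. In the
end $Z$ is nonempty, and every line that meets $Z$ does so in more than
$\eta|U|/3$ points.

Consider transversal paths $v_1\cdots v_s$ with $s\ge k$ in which every edge is a
point of $Z$, when each $v_i$ is placed in the coordinate $j\in[k]$ with
$j\equiv i\pmod k$ and the color is placed last. Any point of $Z$ gives such a
path. Let $P=v_1\cdots v_s$ be a longest one, and suppose that $s\le\eta|U|/3$.
Take the point given by the last edge of $P$. Staying inside $Z$, we can first
change $v_{s-k+1}$ to a vertex $v_{s+1}\notin V(P)$, and then change the color to
one outside $\col(P)$. This extends $P$, a contradiction.

Hence $s>\eta|U|/3\ge\eps|U|/(8k)$. As $v_i\in B$ only when $k\mid i$, at least
two thirds of the vertices of $P$ lie in $U$. Both inequalities follow.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cover}}
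\begin{proof}
Put $n_1=m$ and $n_{i}=\lceil(1+\eps)n_{i-1}\rceil$ for $i\ge2$. Let $t$ be least
with $n_1+\cdots+n_t\ge|W|$, and decrease $n_t$ so that equality holds. Then
$t=O(\eps^{-1}\log n)$. By Lemma~\ref{lem:partition} there is a partition
$W=B_1\cup\cdots\cup B_t$ with $|B_i|=n_i$ in which $B_1,\ldots,B_{t-1}$ are
$2\eps$-good. Since $\eps m\ge1$, we have $|B_i|\le(1+2\eps)|B_{i-1}|$ for
$2\le i\le t$.

We choose the paths in rounds $i=t,t-1,\ldots,2$. Round $i$ covers what remains
of $B_i$ and uses only vertices of $B_i\cup B_{i-1}$, so $B_{i-1}$ is untouched
when it begins. At any moment of this round, let $U$ and $B$ be the sets of
uncovered vertices of $B_i$ and $B_{i-1}$, and let $D'$ be the set of unused
colors of $D$. While $|U|\ge k^2$, add the path given by Lemma~\ref{lem:long} for
$U$, $B$ and $D'$. Once $|U|<k^2$, add the vertices of $U$ as one-vertex paths
and end the round.

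We check that Lemma~\ref{lem:long} applies each time. Every earlier path of the
round has at least twice as many vertices in $B_i$ as in $B_{i-1}$. Therefore
\[
|B_{i-1}\setminus B|\le|B_i|/2\le(1/2+\eps)|B_{i-1}|.
\]
As $B_{i-1}$ is $2\eps$-good, this gives
$|N_c(S)\cap B|\ge\eps|B_{i-1}|\ge\eps|B|$ for all $c$ and $S$. It also gives
$|B|\ge(1/2-\eps)|B_{i-1}|\ge|B_i|/3\ge|U|/3$. Finally, $|D|\ge|W|$ and each path
uses fewer colors than vertices, so $|D'|\ge|U|$.

Each application removes at least an $\eps/(12k)$ fraction of $U$, so a round
produces $O(\eps^{-1}\log n)$ paths. After the last round, add the at most $m$
uncovered vertices of $B_1$ as one-vertex paths. The total number of paths is
\[
O(t\eps^{-1}\log n)+m=O(\eps^{-2}\log^2n),
\]
which is less than $L$.
\end{proof}

\section{Transversal Connections}

We follow the proportion of tuples that can be reached from $\bu$ in $j$ steps.
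The key point is that, in a random sequence of vertices, two $(k-1)$-tuples that
are $k-1$ steps apart are independent.

\begin{proof}[Proof of Lemma~\ref{lem:connect}]
Write $d=k-1$. For $d\le j\le\ell$, call a tuple in
$R_{j-d+1}\times\cdots\times R_j$ \emph{reachable} if it consists of the last $d$
vertices of some path $\bu w_1\cdots w_j$ with color pattern $(c_1,\ldots,c_j)$
and with $w_i\in R_i$ for all $i$. Choose $x_i\in R_i$, $i\in[\ell]$, uniformly
and independently. Let $E_j$ be the event that $(x_{j-d+1},\ldots,x_j)$ is
reachable, and let $a_j=\Pr(E_j)$. Note that $E_j$ depends on these $d$ vertices
only: the path witnessing it need not use the earlier $x_i$. If we reveal
$x_1,\ldots,x_d$ in order, each completes the required edge with conditional
probability at least $1/2$. Hence $a_d\ge2^{-d}$.

\begin{claim}\label{clm:growth}
For $d\le j<\ell$ we have $a_{j+1}-a_j\ge8\eps\Pr(E_j\setminus E_{j+1})$.
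\end{claim}

To prove the claim, condition on the $k-2$ shared vertices
$T=(x_{j-d+2},\ldots,x_j)$. Let
\[
X=\{x\in R_{j-d+1}:(x,T)\text{ is reachable}\},\qquad
Y=\{y\in R_{j+1}:(T,y)\text{ is reachable}\}.
\]
Given $T$, the events $E_j$ and $E_{j+1}$ are independent, with probabilities
$p=|X|/|R_{j-d+1}|$ and $q=|Y|/|R_{j+1}|$. So it is enough to show that
\begin{equation}\label{eq:pq}
q-p\ge8\eps\,p(1-q).
\end{equation}
This is clear if $p=0$ or $q=1$. Otherwise pick $x\in X$ and
$y\in R_{j+1}\setminus Y$. No edge of $H_{c_{j+1}}$ consists of $T$, a vertex of
$X$ and a vertex of $R_{j+1}\setminus Y$. Hence
\[
N_{c_{j+1}}(T\cup\{x\})\cap R_{j+1}\subseteq Y
\qquad\text{and}\qquad
N_{c_{j+1}}(T\cup\{y\})\cap X=\emptyset .
\]
As $R_{j+1}$ and $R_{j-d+1}$ are $\eps$-good, we get $q\ge1/2+\eps$ and
$p\le1/2-\eps$. Thus $q-p\ge2\eps$ and $p(1-q)\le1/4$. This proves \eqref{eq:pq},
and averaging over $T$ proves the claim.

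\smallskip
In particular, the $a_j$ are nondecreasing. Now let $d\le j\le\ell-d$. The events
$E_j$ and $E_{j+d}$ involve disjoint sets of variables, so they are independent.
If the first holds and the second fails, then $E_i\setminus E_{i+1}$ holds for
some $j\le i<j+d$. Summing Claim~\ref{clm:growth} over these $i$ gives
\[
a_{j+d}-a_j\ge8\eps\Pr(E_j\setminus E_{j+d})=8\eps\,a_j(1-a_{j+d}),
\]
which rearranges to
\[
\frac{1-a_{j+d}}{a_{j+d}}\le\frac1{1+8\eps}\cdot\frac{1-a_j}{a_j}.
\]
Apply this $\ell/d-1\ge d/\eps$ times, starting from $j=d$. Since
$(1+8\eps)^{1/\eps}\ge9$, we obtain
\[
1-a_\ell\le2^d(1+8\eps)^{-d/\eps}\le(2/9)^d<2^{-d}.
\]

Finally, let $F$ be the event that $x_{\ell-d+1}\cdots x_\ell\bv$ is a path with
color pattern $(c_{\ell+1},\ldots,c_{\ell+h})$. Reveal
$x_\ell,x_{\ell-1},\ldots,x_{\ell-d+1}$ in this order. Each has to complete at
most one edge, namely the one starting at it, so $\Pr(F)\ge2^{-d}>1-a_\ell$.
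Hence some outcome lies in both $E_\ell$ and $F$. Take a path
$\bu w_1\cdots w_\ell$ witnessing $E_\ell$ for this outcome, and append $\bv$.
\end{proof}

\section{Concluding Remarks}

We have not optimized the exponent $9/10$. It comes from the requirement
$4kr^2\le\eps n$, where $r=O(\eps^{-4}\log^3n)$ is the size of the reservoir.

Cheng, Han, Wang, Wang and Yang \cite{CHWWY} conjecture that minimum codegree
$\lfloor(n-k+3)/2\rfloor$ suffices in Theorem~\ref{thm:CHWWY}. The present method
does not reach this bound, since it needs small random sets to inherit a
relative codegree above $1/2$.

\end{document}
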